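\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Dbold}{\boldsymbol{\mathcal{D}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\title{A Direct Proof of Niven's Formula\\
for External Ellipsoidal $h$-Harmonics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Volkmer proved a formula of Niven's type connecting the external ellipsoidal
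and sphero-conal harmonics of the Dunkl--Laplacian, and asked for a proof
without integrals. We give one. The terms of the series come from a two-term
recursion, and its full domain of convergence comes from Rouch\'e's theorem.
The range of the parameters is extended from $\alpha_j\ge0$ to
$\alpha_j>-\frac12$.
\end{abstract}

\noindent\emph{Mathematics Subject Classification:} 33C52; 35C10.

\section{Introduction}

In \cite{Vo1,Vo2} Volkmer developed a theory of ellipsoidal harmonics for the
Dunkl--Laplacian
\[
 \Delta_h:=\sum_{j=0}^k\D_j^2,\qquad
 \D_ju(\x):=\frac{\partial u(\x)}{\partial x_j}
 +\alpha_j\frac{u(\x)-u(\sigma_j\x)}{x_j}.
\]
Here $k\ge1$, $\x=(x_0,\dots,x_k)\in\R^{k+1}$, and $\sigma_j$ changes the sign
of $x_j$. The operators $\D_j$ commute, and they preserve analyticity on open
sets that are invariant under the $\sigma_j$. Solutions of $\Delta_hu=0$ are
called $h$-harmonic. Throughout we suppose that $\alpha_j>-\frac12$ for all
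$j$, so that
\[
 \mu:=\sum_{j=0}^k\big(\alpha_j+\tfrac12\big)-1>-1 .
\]
We fix real numbers $a_0<a_1<\dots<a_k$ and put
\[
 L:=\sum_{j=0}^k a_j\D_j^2,\qquad
 \Theta:=\sum_{j=0}^k x_j\frac{\partial}{\partial x_j}.
\]

The main result of \cite{Vo2} concerns an external ellipsoidal $h$-harmonic
$\F$ of degree $m$ and the associated external sphero-conal $h$-harmonic $\G$.
It states that, if all $\alpha_j\ge0$ and $\mu>0$, then
\begin{equation}\label{Niven}
 \F(\x)=\sum_{r=0}^\infty\frac{(-1)^r}{4^r\,r!\,(\mu+m+1)_r}\,L^r\G(\x)
 \qquad\text{for }\ \|\x\|^2>a_k-a_0 .
\end{equation}
The classical case, in which $k=2$ and all $\alpha_j=0$, goes back to Niven
\cite{N}; see also Hobson \cite{Hob}. The only earlier proof of the general
case known to us is the one in \cite{Vo2}. It constructs a fundamental solution
of $\Delta_h$, computes its Taylor coefficients and expands it in reproducing
kernels. Green's formula and an exterior uniqueness theorem then represent $\F$
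as an integral over an ellipsoid, and a generalization of an integral formula
of Hobson evaluates this integral. The paper ends by asking whether the
integrals can be avoided.

We show that they can, and that none of these tools is needed. The function
$\F$ satisfies a second equation besides $\Delta_h\F=0$, namely
\[
 (\Theta-m)(\Theta+2\mu+m)\F+L\F=0 .
\]
Since $L$ lowers the degree of homogeneity by two, this equation determines
each homogeneous part of $\F$ from the preceding one. The first part is $\G$,
and \eqref{Niven} results.

Section~\ref{E} contains the definitions. In Section~\ref{S} we read off the
second equation from a rational function that has too many zeros. In
Section~\ref{A} we show that $\F$ has a convergent expansion in the region
$\|\x\|^2>a_k-a_0$. Section~\ref{N} combines these two facts and also derives
the other form of \eqref{Niven} stated in \cite{Vo2}. The argument works for
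all $\alpha_j>-\frac12$, an extension anticipated in the introduction of
\cite{Vo2}. Planar examples follow in Section~\ref{P}.

The earlier work closest in method is that of Kalnins and Miller \cite{KM}.
They use the operator characterization of separable coordinates to interpret
the Niven transform for the Laplace equation as an intertwining operator. The
idea of deriving Niven's formulas from symmetry operators should be credited to
them. (Our description of \cite{KM} rests on its abstract; we have not compared
the calculations.) When all $\alpha_j=0$, the operator in the second equation
is a well-known symmetry operator of the Laplace equation; see
\cite[Chapter~3]{Mi}. The rational function of Section~\ref{S} is a version of
the generating function used to separate variables in the Gaudin model by
Sklyanin \cite{Sk}, Kuznetsov \cite{Ku}, and Kalnins, Kuznetsov and Miller
\cite{KKM}. Inverting a Cauchy transform by Rouch\'e's theorem, as we do in
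Section~\ref{A}, is a standard device in free probability
\cite[Theorem~4.12]{Sp}. Our contribution is to assemble these ideas into a
short and complete proof of \eqref{Niven}, convergence included.

\section{External ellipsoidal harmonics}\label{E}

We use the definitions of \cite{Vo1,Vo2}. Fix $\p=(p_0,\dots,p_k)\in\{0,1\}^{k+1}$
and a vector $\n=(n_1,\dots,n_k)$ of nonnegative integers. Let $|\p|$ and
$|\n|$ be the sums of their components, and let $m:=2|\n|+|\p|$. As $\n$ and
$\p$ never change, we omit them as subscripts. A function $u$ has parity $\p$
if $u(\sigma_j\x)=(-1)^{p_j}u(\x)$ for all $j$.

With $P(t):=\prod_{j=0}^k(t-a_j)$ and $A_j:=P'(a_j)$, consider the equation
\begin{equation}\label{Fuchs}
 v''+\sum_{j=0}^k\frac{\alpha_j+\frac12}{t-a_j}\,v'+q(t)v=0,\qquad
 q(t):=\frac1{P(t)}\bigg[\sum_{i=0}^{k-1}\lambda_it^i
 -\frac12\sum_{j=0}^k\frac{p_j\alpha_jA_j}{t-a_j}\bigg].
\end{equation}
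By a theorem of Stieltjes (\cite[Section~6.8]{Sz}, \cite[Section~2]{Vo1}), there
is exactly one choice of real $\lambda_0,\dots,\lambda_{k-1}$ for which
\eqref{Fuchs} has a solution
\begin{equation}\label{quasi}
 E(t)=\prod_{j=0}^k|t-a_j|^{p_j/2}\prod_{\ell=1}^{|\n|}(t-\theta_\ell)
\end{equation}
with $n_i$ of the zeros $\theta_\ell$ in $(a_{i-1},a_i)$ for $i=1,\dots,k$. This
theorem serves only to define $E$. Since $E(t)\sim t^{m/2}$ as $t\to+\infty$,
equation \eqref{Fuchs} forces
\begin{equation}\label{lambda}
 \lambda_{k-1}=-\tfrac m2\big(\mu+\tfrac m2\big).
\end{equation}
The exponents at infinity are therefore $-\frac m2$ and $\mu+\frac m2$. Their
difference $\mu+m$ is not a negative integer, so \eqref{Fuchs} has a unique
solution $\E$ on $(a_k,\infty)$ with a Frobenius expansion
\[
 \E(t)=t^{-\mu-m/2}\big(1+c_1t^{-1}+c_2t^{-2}+\cdots\big)\qquad\text{for large }t.
\]

Let $\x$ lie in the positive cone, where all $x_j>0$. Its ellipsoidal
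coordinates $t_0>a_k$ and $t_i\in(a_{i-1},a_i)$, $i=1,\dots,k$, are the roots of
$\sum_jx_j^2/(t-a_j)=1$. Its sphero-conal coordinates are $\|\x\|$ and the roots
$s_1,\dots,s_k$ of $\sum_jx_j^2/(t-a_j)=0$. Comparing zeros and leading
coefficients gives the polynomial identities
\begin{equation}\label{products}
 \prod_{i=0}^k(t-t_i)=P(t)\bigg(1-\sum_{j=0}^k\frac{x_j^2}{t-a_j}\bigg),\qquad
 \|\x\|^2\prod_{i=1}^k(t-s_i)=P(t)\sum_{j=0}^k\frac{x_j^2}{t-a_j}.
\end{equation}
At $t=a_j$ the first of them becomes
\begin{equation}\label{inverse}
 x_j^2=-\frac1{A_j}\prod_{i=0}^k(a_j-t_i).
\end{equation}

The internal ellipsoidal and sphero-conal $h$-harmonics are
$F:=\prod_{i=0}^kE(t_i)$ and $G:=\|\x\|^m\prod_{i=1}^kE(s_i)$. Using
\eqref{quasi}, and \eqref{products} at $t=a_j$ and $t=\theta_\ell$, we get
\[
 F(\x)=C\prod_{j=0}^kx_j^{p_j}\prod_{\ell=1}^{|\n|}
 \bigg(\sum_{j=0}^k\frac{x_j^2}{\theta_\ell-a_j}-1\bigg),\qquad
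 G(\x)=C\prod_{j=0}^kx_j^{p_j}\prod_{\ell=1}^{|\n|}
 \sum_{j=0}^k\frac{x_j^2}{\theta_\ell-a_j},
\]
with the same constant
$C=(-1)^{k|\n|}\prod_j|A_j|^{p_j/2}\prod_\ell P(\theta_\ell)$. Thus $F$ and $G$
are polynomials of parity $\p$, and
\begin{equation}\label{parts}
 F=F_0+F_1+\dots+F_{|\n|},\qquad F_0=G,
\end{equation}
where $F_r$ is homogeneous of degree $m-2r$.

The external ellipsoidal and sphero-conal $h$-harmonics are
\begin{equation}\label{external}
 \F(\x):=\frac{\E(t_0)}{E(t_0)}\,F(\x),\qquad
 \G(\x):=\|\x\|^{-2\mu-2m}G(\x).
\end{equation}
The equation $\sum_jx_j^2/(t-a_j)=1$ has a unique and simple root $t_0>a_k$
whenever $\x$ lies outside the degenerate ellipsoid $x_k=0$,
$\sum_{j<k}x_j^2/(a_k-a_j)\le1$. Hence $\F$ is analytic and of parity $\p$
outside this set, in particular for $\|\x\|^2>a_k-a_0$.

\section{A second differential-difference equation}\label{S}

\begin{lemma}\label{l:pde}
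Both $u=F$ and $u=\F$ satisfy $\Delta_hu=0$ and
\begin{equation}\label{second}
 (\Theta-m)(\Theta+2\mu+m)u+Lu=0 .
\end{equation}
\end{lemma}

\begin{proof}
By parity and continuity we may work in the positive cone. There $u$ is a
product of solutions of \eqref{Fuchs}, so it solves \eqref{Fuchs} in each
variable $t_i$. Put $y_j:=x_j^2$, and let $u_j$, $u_{jl}$ denote derivatives of
$u$ with respect to the $y$'s. Since $u$ has parity $\p$, we have
$\D_j^2u=\partial_{x_j}^2u+2\alpha_jx_j^{-1}\partial_{x_j}u-2p_j\alpha_jx_j^{-2}u$,
that is,
\begin{equation}\label{Dsquare}
 \tfrac14y_j\D_j^2u=y_j^2u_{jj}+\big(\alpha_j+\tfrac12\big)y_ju_j
 -\tfrac12p_j\alpha_ju .
\end{equation}
By \eqref{inverse}, $y_j$ is an affine function of $t_i$ with derivative
$y_j/(t_i-a_j)$. Therefore
\begin{equation}\label{chain}
 \frac{\partial u}{\partial t_i}=\sum_j\frac{y_ju_j}{t_i-a_j},\qquad
 \frac{\partial^2u}{\partial t_i^2}
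 =\sum_{j,l}\frac{y_jy_lu_{jl}}{(t_i-a_j)(t_i-a_l)} .
\end{equation}
Fix $\x$ and consider the following rational function of $t$:
\[
 R(t):=\sum_{j,l}\frac{y_jy_lu_{jl}+(\alpha_l+\frac12)y_ju_j}{(t-a_j)(t-a_l)}
 +q(t)u+\frac14\bigg(1-\sum_l\frac{y_l}{t-a_l}\bigg)\sum_j\frac{\D_j^2u}{t-a_j}.
\]
At $t=t_i$ the last term vanishes by the definition of $t_i$, and the other
terms add up to zero by \eqref{chain} and \eqref{Fuchs}. The coefficient of
$(t-a_j)^{-2}$ in $q$ is $-\frac12p_j\alpha_j$, so \eqref{Dsquare} says that the
double poles of $R$ cancel. Since also $R(\infty)=0$, the product $PR$ is a
polynomial of degree at most $k$. It has the $k+1$ distinct zeros
$t_0,\dots,t_k$, and so $R\equiv0$.

Now expand $R$ at infinity, where $q(t)=\lambda_{k-1}t^{-2}+O(t^{-3})$. The
coefficient of $t^{-1}$ gives $\Delta_hu=0$. The coefficient of $t^{-2}$ then
gives
\[
 \sum_{j,l}y_jy_lu_{jl}+(\mu+1)\sum_jy_ju_j+\lambda_{k-1}u+\tfrac14Lu=0 .
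\]
The two sums equal $\frac14\Theta(\Theta-2)u$ and $\frac12\Theta u$. In view of
\eqref{lambda}, this is \eqref{second}.
\end{proof}

In particular $G$, the leading homogeneous part of $F$, is $h$-harmonic.

\section{The expansion at infinity}\label{A}

We separate the homogeneous parts of $\F$ by a scaling parameter $\ep$.

\begin{lemma}\label{l:analytic}
On the set $W:=\{(\x,\ep)\in\R^{k+1}\times\C:\ (a_k-a_0)|\ep|<\|\x\|^2\}$ there
is a real-analytic function $U$, holomorphic in $\ep$, such that
$U(\x,0)=\G(\x)$ and
\begin{equation}\label{scaled}
 U(\x,\ep)=\ep^{-\mu-m/2}\,\F\big(\ep^{-1/2}\x\big)\qquad\text{for }\ \ep>0 .
\end{equation}
\end{lemma}

\begin{proof}
Put $b:=\frac12(a_0+a_k)$ and $w:=1/(t-b)$, and let $B$ be the disc
$|w|<2/(a_k-a_0)$. None of the points $t=a_j$, $t=\theta_\ell$ corresponds to a
point of $B$. Hence the Frobenius series of $w^{-\mu-m/2}\E(t)$ in powers of $w$
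converges in $B$, and $w^{m/2}E(t)$ extends to a holomorphic function without
zeros in $B$. It follows that
\begin{equation}\label{quotient}
 \frac{\E(t)}{E(t)}=w^{\mu+m}\phi(w)\qquad\text{for }\ t>a_k,
\end{equation}
where $\phi$ is holomorphic in $B$ and $\phi(0)=1$.

In terms of $w$, the equation $\sum_jx_j^2/(t-a_j)=\ep$ reads
\begin{equation}\label{root}
 w\,g(\x,w)=\ep,\qquad g(\x,w):=\sum_{j=0}^k\frac{x_j^2}{1-(a_j-b)w}.
\end{equation}
Let $(\x,\ep)\in W$. Since $\Re\frac1{1-\zeta}>\frac12$ for $|\zeta|<1$, we have
\[
 \Re g(\x,w)>\tfrac12\|\x\|^2\qquad\text{for }\ w\in B .
\]
Thus the only zero of $wg$ in $B$ is the simple zero $w=0$, and $|wg|>|\ep|$ on
every circle $|w|=\varrho$ with $2|\ep|/\|\x\|^2<\varrho<2/(a_k-a_0)$. By
Rouch\'e's theorem, \eqref{root} has exactly one root $w=w(\x,\ep)$ in $B$, and
this root is simple. By the implicit function theorem it is real-analytic on
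$W$ and holomorphic in $\ep$. The same is then true of
\[
 U(\x,\ep):=g(\x,w)^{-\mu-m}\,\phi(w)\sum_{r=0}^{|\n|}\ep^rF_r(\x),
 \qquad w=w(\x,\ep),
\]
where we take the principal power, as we may because $\Re g>0$.

If $\ep=0$, then $w=0$ and $g=\|\x\|^2$, so $U=\G$. If $\ep>0$, then uniqueness
shows that $w=1/(t_0-b)$, where $t_0$ is the coordinate of $\ep^{-1/2}\x$. Since
$w/\ep=1/g$, formula \eqref{scaled} follows from \eqref{parts},
\eqref{external} and \eqref{quotient}.
\end{proof}

\section{Niven's formula}\label{N}

\begin{theorem}\label{t:Niven}
Let $\alpha_j>-\frac12$ for $j=0,\dots,k$. Then, for all $\n$ and $\p$,
\[
 \F(\x)=\sum_{r=0}^\infty\frac{(-1)^r}{4^r\,r!\,(\mu+m+1)_r}
 \big(a_0\D_0^2+\dots+a_k\D_k^2\big)^r\G(\x).
\]
The series converges absolutely and locally uniformly for $\|\x\|^2>a_k-a_0$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:analytic} we have a Taylor expansion
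$U(\x,\ep)=\sum_{r\ge0}U_r(\x)\ep^r$ with $U_0=\G$. By Cauchy's estimates it
converges absolutely and locally uniformly in $W$.

Under the substitution \eqref{scaled}, the operators $\ep\partial_\ep$ and
$\ep L$ acting on $U$ correspond to $-\frac12(\Theta+2\mu+m)$ and $L$ acting on
$\F$. Thus \eqref{second} becomes
\[
 4\,\ep\partial_\ep\,(\ep\partial_\ep+\mu+m)U+\ep LU=0\qquad\text{for }\ \ep>0 .
\]
The left-hand side is holomorphic in $\ep$, and $L$ commutes with
$\partial_\ep$. Comparing Taylor coefficients at $\ep=0$, we obtain
\[
 4r(r+\mu+m)U_r+LU_{r-1}=0,\qquad r\ge1 .
\]
As $r+\mu+m>0$, it follows that $U_r$ is the $r$th term of the stated series.
If $\|\x\|^2>a_k-a_0$, then $(\x,1)\in W$ and $U(\x,1)=\F(\x)$.
\end{proof}

The theorem is also stated in \cite{Vo2} with $\G$ written as a derivative of
$\|\x\|^{-2\mu}$. The passage between the two forms is Hobson's differentiation
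formula \cite[Section~5]{Vo1}. For completeness we prove the case we need,
adapting the induction that Shimeno \cite{Sh} uses, following Nomura. We write
$\Dbold=(\D_0,\dots,\D_k)$.

\begin{lemma}\label{l:Hobson}
If $Y$ is an $h$-harmonic homogeneous polynomial of degree $d$ that has a
parity, then
$Y(\Dbold)\|\x\|^{-2\mu}=(-2)^d(\mu)_d\,\|\x\|^{-2\mu-2d}\,Y(\x)$.
\end{lemma}

\begin{proof}
The case $d=0$ is trivial. Let $d\ge1$, and let $Y\ne0$ have parity $\p'$. The
lemma holds by induction for each $Y_j:=\D_jY$. By Euler's relation,
$\sum_jx_jY_j=\kappa Y$ with $\kappa:=d+2\sum_jp_j'\alpha_j$, and $\kappa>0$
because $|\p'|\le d$ and $\alpha_j>-\frac12$. Hence
\[
 \kappa\,Y(\Dbold)\|\x\|^{-2\mu}=\sum_j\D_jY_j(\Dbold)\|\x\|^{-2\mu}
 =(-2)^{d-1}(\mu)_{d-1}\sum_j\D_j\big(\|\x\|^{2-2\mu-2d}\,Y_j\big).
\]
The product rule holds for $\D_j$ when one factor is radial. Since
$\sum_j\D_jY_j=\Delta_hY=0$, the last sum equals
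$-2(\mu+d-1)\|\x\|^{-2\mu-2d}\kappa Y$.
\end{proof}

Take $Y=G$ and note that $(\mu)_{m+r+1}=(\mu)_m(\mu+m)(\mu+m+1)_r$.
Theorem~\ref{t:Niven} then takes the following form.

\begin{corollary}\label{c:Niven}
Let $\alpha_j>-\frac12$ for $j=0,\dots,k$, and let $\mu\ne0$. Then, for
$\|\x\|^2>a_k-a_0$,
\[
 \F(\x)=\sum_{r=0}^\infty
 \frac{(-1)^{r+m}(\mu+m)}{2^{m+2r}\,r!\,(\mu)_{m+r+1}}
 \big(a_0\D_0^2+\dots+a_k\D_k^2\big)^rG(\Dbold)\|\x\|^{-2\mu}.
\]
\end{corollary}

Theorem~\ref{t:Niven} and Corollary~\ref{c:Niven} contain both statements of
\cite[Section~6]{Vo2}. Niven's formula for internal harmonics
\cite[Theorem~7]{Vo1} comes from the same source. Indeed, inserting
\eqref{parts} in \eqref{second} gives $4r(r-\mu-m)F_r+LF_{r-1}=0$. Here
$r-\mu-m<0$ for $1\le r\le|\n|$, so
\[
 F=\sum_{r=0}^{|\n|}\frac{(-1)^r}{4^r\,r!\,(1-\mu-m)_r}\,L^rG .
\]

\section{Examples}\label{P}

Let $k=1$, $a_0=-1$ and $a_1=1$. Then $L=\D_1^2-\D_0^2$ and
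\[
 t_0,\,t_1=\tfrac12\|\x\|^2\pm\big(\tfrac14\|\x\|^4-x_0^2+x_1^2+1\big)^{1/2},
 \qquad s_1=\frac{x_0^2-x_1^2}{\|\x\|^2}.
\]

First take $\p=\0$, $\n=(n)$ and $\mu>0$, and put $\alpha:=\alpha_1-\frac12$,
$\beta:=\alpha_0-\frac12$. Then \eqref{Fuchs} is Jacobi's equation, $E$ is a
multiple of $P_n^{(\alpha,\beta)}$, and $\E$ is a multiple of the function of the
second kind $Q_n^{(\alpha,\beta)}$ \cite[Section~4.61]{Sz}. For $\|\x\|^2>2$,
Theorem~\ref{t:Niven} yields
\[
 \E(t_0)P_n^{(\alpha,\beta)}(t_1)
 =\sum_{r=0}^\infty\frac{(-1)^r}{4^r\,r!\,(2n+\alpha+\beta+2)_r}\,
 L^r\Big[\|\x\|^{-2(n+\alpha+\beta+1)}P_n^{(\alpha,\beta)}(s_1)\Big].
\]
This is the identity in \cite[Section~7]{Vo2} that prompted the question about
integrals.

Next take $\alpha_0=\alpha_1=0$, $\p=(1,0)$ and $\n=(0)$. Then $m=1$ and $\mu=0$,
a case excluded in \cite{Vo2}. With $\zeta:=x_0+ix_1$ we have
$\G=\sqrt2\,\Re\zeta^{-1}$, and $L$ acts on holomorphic functions of $\zeta$ as
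$-2\,d^2/d\zeta^2$. Theorem~\ref{t:Niven} becomes
\[
 \F(\x)=\sqrt2\sum_{r=0}^\infty\frac{(2r)!}{2^r\,r!\,(r+1)!}\,\Re\zeta^{-2r-1}
 =\sqrt2\,\Re\Big(\zeta-\zeta\sqrt{1-2\zeta^{-2}}\Big),\qquad|\zeta|^2>2 .
\]
On the line $x_0=x_1$ the terms of this series are unbounded when
$0<|\zeta|^2<2$, although $\F$ is analytic at these points. So the constant
$a_k-a_0$ in Theorem~\ref{t:Niven} cannot be lowered in general.

\end{document}
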